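\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\spn}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

\title[Sharp Local Regularity for HCMA Equations]{Sharp Local Regularity for Homogeneous Complex Monge--Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

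\begin{document}

\begin{abstract}
We prove a local Schauder estimate, with no loss of derivatives or of H\"older exponent, for the homogeneous complex Monge--Amp\`ere equation on $X\times D$, where $X$ is any K\"ahler manifold and $D$ is the unit disc. Locally, the boundary data must be small in $L^\infty$, bounded in $C^2$, and uniformly convex relative to the metric. No derivative has to be small. The data elsewhere enter only through an intrinsic barrier threshold. This improves a theorem of Q.~Yao, which assumes smallness in $C^{k+3,\alpha}$ and loses more than one derivative, and it lowers the constant in his barrier condition from $16$ to the optimal value $2$.

The proof reduces the $m$-th order estimate to an $L^m$ reverse H\"older inequality for Jacobi fields along the Monge--Amp\`ere leaves.

For compact $X$ the method works over every bordered Riemann surface. In particular, two $C^{k,\alpha}$ potentials, $k\ge2$, which are small in $L^\infty$ and have Hessians bounded by a constant $\kappa<\sin\frac{\pi}{k+1}$ are joined by a nondegenerate $C^{k,\alpha}$ geodesic, for every $\alpha\in(0,1)$. The constant $\sin\frac{\pi}{k+1}$ cannot be increased.
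\end{abstract}

\maketitle

\section{Introduction}

The homogeneous complex Monge--Amp\`ere (HCMA) equation entered K\"ahler geometry through the work of Mabuchi \cite{Ma}, Semmes \cite{Se} and Donaldson \cite{Do99} on the space
\[
 \mathcal H(X,\omega)=\{\varphi\in C^\infty(X):\ \omega_\varphi=\omega+\ddb\varphi>0\}.
\]
A path $\varphi_t$ in this space can be viewed as a rotation invariant function $\Phi$ on the product of $X$ with an annulus. It is a geodesic for the Mabuchi metric exactly when $(\Omega+\ddb\Phi)^{n+1}=0$, where $n=\dim_\CC X$ and $\Omega$ is the pullback of $\omega$.

On a compact manifold the Dirichlet problem has a $C^{1,1}$ solution \cite{Ch,CTW}. In general it is not of class $C^2$ \cite{LV,DL}, it is not foliated by holomorphic discs \cite{RW}, and its slices degenerate \cite{XY}. More is known for special data. Over the disc, Donaldson \cite{Do02} showed by the method of holomorphic discs (cf.\ \cite{Le}) that smooth nondegenerate solvability is an open condition. Chen--Feldman--Hu \cite{CFH} proved that potentials which are small in $C^s$, $s>4$, are joined by a geodesic of class $C^{s-J}$ with a small loss $J>0$. Hu showed that such a geodesic need not be smooth \cite{Hu1}, that it is nondegenerate when the endpoints are small in $C^2$ \cite{Hu2}, and that on flat manifolds it preserves convexity \cite{Hu3}. Convex data on $\CC^n$ also arise in complex interpolation \cite{CS,BCKR}.

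These results constrain the data on the whole manifold. Motivated by noncompact ends \cite{Y25}, Yao \cite[Theorem A]{Y26} recently proved a local theorem over the unit disc $D$. Let $V\Subset U\subset X$, and suppose that $V$ is covered by coordinate balls, with margin $R_0$ inside $U$, on which $\omega$ has potentials with Euclidean Hessian at least $\lambda$. If $|\Phi|\le M$, if $\lambda R_0^2\ge16M$, and if the smooth boundary data $\Psi$ are small in $C^{k+3,\alpha}(U\times\partial D)$, then $\Phi$ is smooth on $V\times D$ and
\begin{equation}\label{eq:yao}
 \|\Phi\|_{C^{k,\beta}(V\times D)}\le C\|\Psi\|_{C^{k+1,\alpha}(U\times\partial D)},\qquad 0<\beta<\alpha<1 .
\end{equation}
His proof constructs the discs by Nash--Moser iteration, because the fibrewise Hilbert transform is unbounded on H\"older spaces of the product. We show that the solution $\Phi$ suffers no loss at all, and that no derivative of $\Psi$ has to be small.

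\subsection{Setup and Main Theorem}

Let $(X,\omega)$ be a K\"ahler manifold, not necessarily complete, with Riemannian metric $g=\omega(\cdot,J\cdot)$ and Levi-Civita connection $\nabla$. Let $\Sigma$ be a compact connected Riemann surface with nonempty smooth boundary. The main case is $\Sigma=\overline D$. We study
\begin{equation}\label{eq:hcma}
 (\Omega+\ddb\Phi)^{n+1}=0,\quad \Omega+\ddb\Phi\ge0\quad\text{in }X\times\Sigma^\circ,\qquad \Phi=\Psi\quad\text{on }X\times\partial\Sigma,
\end{equation}
and write $\psi_\tau=\Psi(\cdot,\tau)$, $\varphi_\tau=\Phi(\cdot,\tau)$. For bounded $\Psi$, a \emph{subsolution} is a bounded $\Omega$-plurisubharmonic ($\Omega$-psh) function on $X\times\Sigma^\circ$ whose upper limit at each point of $X\times\partial\Sigma$ is at most $\Psi$. The \emph{Perron envelope} is the supremum of all subsolutions, extended by $\Psi$ to the boundary.

We measure convexity by the symmetric form
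\[
 H_\psi=g+\nabla^2\psi .
\]
For $\omega=\ddb(|z|^2/2)$ this is the Euclidean Hessian of $|z|^2/2+\psi$. In general its $J$-invariant part is the metric of $\omega_\psi$, so $H_\psi\ge ag$ implies $\omega_\psi\ge a\omega$. For open sets $W\subset U\subset X$ we define the \emph{barrier threshold}
\[
 \vartheta(W,U)=\sup\{t\ge0:\text{ some bounded $\omega$-psh $\beta\le0$ on $X$ has }\beta|_W=0,\ \beta|_{X\setminus U}\le-t\}.
\]
This is an intrinsic version of Yao's quantity $\lambda R_0^2$.

\begin{mtheorem}\label{thmA}
Let $V\Subset W\Subset X$ and $U\supset W$ be open, and let $0\le M<\vartheta(W,U)$, $0<a\le1$, $K>0$. There is $\varepsilon>0$, depending only on $V,W,\omega,a,K$, with the following property. Let $\Psi\ge-M$ be a bounded function on $X\times\partial D$ such that
\begin{equation}\label{eq:hypA}
 \|\Psi\|_{L^\infty(U\times\partial D)}\le\varepsilon,\qquad
 \|\Psi\|_{C^2(W\times\partial D)}\le K,\qquad
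 H_{\psi_\tau}\ge ag\ \text{ on $W$ for all }\tau\in\partial D .
\end{equation}
If $\Psi\in C^{k,\alpha}(W\times\partial D)$ for some $k\ge2$ and $0<\alpha<1$, then on $V\times\overline D$ the Perron envelope $\Phi$ is a $C^{k,\alpha}$ solution of \eqref{eq:hcma} with $H_{\varphi_\tau}\ge\frac a4g$, and
\begin{equation}\label{eq:estA}
 \|\Phi\|_{C^{k,\alpha}(V\times\overline D)}\le C\,\|\Psi\|_{C^{k,\alpha}(W\times\partial D)} .
\end{equation}
Here $C$ depends only on $V,W,\omega,a,k,\alpha$ and an upper bound for $\|\Psi\|_{C^{2,\alpha}(W\times\partial D)}$.
\end{mtheorem}

The number $\varepsilon$ does not depend on $k$ or $\alpha$, so locally smooth data give a solution which is smooth up to $V\times\partial D$. The norms in \eqref{eq:estA} are optimal, since $\Psi$ is the trace of $\Phi$. In Yao's setting, Theorem~\ref{thmA} applies as soon as $\lambda R_0^2>2M$ and $\Psi$ is small in $C^2(U\times\partial D)$ (Corollary~\ref{cor:ball}), and the left side of \eqref{eq:yao} improves to the $C^{k+1,\alpha}$ norm.

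\subsection{Strategy of the Proof}

We first prove a global theorem on compact manifolds and then localize it.

\smallskip\noindent\textit{Step 1. Estimates along the leaves.}
A smooth nondegenerate solution foliates $X\times\overline D$ by holomorphic discs. We call the variation fields $\zeta$ of this family Jacobi fields. If $\nabla^m\Phi$ is evaluated on $m$ copies of a Jacobi field, the terms of highest order cancel in the Laplacian along the leaf. The remainder is $|\zeta|^m$ times a Carleson measure. Hence the $m$-th order estimate follows from a bound for the $L^m$ norm of $\zeta$ on the circle by its value at an interior point.

To prove that bound we pair $\zeta$ with its momentum. Up to curvature errors, the result is a holomorphic function of size $|\zeta|^2$. If $ag\le H_{\varphi_\tau}\le bg$, its values lie in a sector of half-angle $\arcsin\kappa(a,b)$, where
\[
 \kappa(a,b)=\frac{b-a}{b+a}.
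\]
Its power $m/2$ has positive real part when $\kappa(a,b)<\sin(\pi/m)$. This argument uses no regularity in $\tau$, so it passes to every $\Sigma$ through the universal cover. Over the disc, H\"older regularity in $\tau$ removes the restriction on $\kappa(a,b)$.

\begin{mtheorem}\label{thmB}
Let $X$ be compact, $0<a\le1\le b$ and $k\ge2$. Assume that
\begin{equation}\label{eq:pinch}
 \text{either}\qquad \Sigma=\overline D\qquad\text{or}\qquad \kappa(a,b)<\sin\frac{\pi}{k+1}.
\end{equation}
There is $\delta>0$, depending only on $X,\omega,a,b$ and, in the second case, on $k$, with the following property. If $0<\alpha<1$ and $\Psi\in C^{k,\alpha}(X\times\partial\Sigma)$ satisfies $ag\le H_{\psi_\tau}\le bg$ and $|\Psi|\le\delta$, then the Perron envelope $\Phi$ is a $C^{k,\alpha}$ solution of \eqref{eq:hcma} with $\frac a2g\le H_{\varphi_\tau}\le2bg$, and
\[
 \|\Phi\|_{C^{k,\alpha}(X\times\Sigma)}\le C\,\|\Psi\|_{C^{k,\alpha}(X\times\partial\Sigma)} .
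\]
Here $C$ depends only on $X,\omega,\Sigma,a,b,k,\alpha$ and an upper bound for $\|\Psi\|_{C^{2,\alpha}(X\times\partial\Sigma)}$.
\end{mtheorem}

For geodesics, this removes the loss $J$ of \cite{CFH} for nonintegral $s$, extends the range from $s>4$ to $s>2$, and weakens smallness in $C^s$ to a condition implied by smallness in $C^2$. See Corollary~\ref{cor:geod}.

\smallskip\noindent\textit{Step 2. Localization.}
We cut off the data in a small ball and transplant them to a torus. The leaves of the solution on the torus have small diameter. Following Yao \cite[Section 6]{Y26}, we attach to each leaf a pluriharmonic function which is affine in the space variables. We glue it to a barrier $\beta$, and this identifies the solution on the torus with the Perron envelope near the center of the ball.

\smallskip
The three numerical conditions above are sharp in the following sense. We use the operator norm for Hessians.

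\begin{mtheorem}\label{thmC}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $X=\CC^n$, $\omega=\ddb(\lambda|z|^2/2)$ and $\lambda R^2<2M$. There are smooth data over $\partial D$ with K\"ahler slices such that $|\Psi|\le M$ and $\Psi=0$ on $B_R\times\partial D$, but $\Phi(0,0)<0$. Thus \eqref{eq:estA} fails.
\item The conclusion that $\Phi$ is a $C^2$ solution with K\"ahler slices fails in Theorem~\ref{thmA} for every $a<0$, even for smooth data with K\"ahler slices.
\item Let $k\ge2$, $0<\alpha<1$, $\sin\frac{\pi}{k+\alpha}<\kappa<1$ and $\delta>0$. On a flat torus there are smooth potentials $\psi_\pm$ with $|\nabla^2\psi_\pm|\le\kappa$ and $|\psi_\pm|\le\delta$ such that the midpoint of their weak geodesic is not of class $C^{k,\alpha}$.
\end{enumerate}
\end{mtheorem}

Since $\kappa(1-\kappa,1+\kappa)=\kappa$, letting $\alpha\to1$ in (iii) shows that the constant in \eqref{eq:pinch} cannot be increased. For one fixed $\alpha$ we do not decide the range $\sin\frac\pi{k+1}\le\kappa\le\sin\frac\pi{k+\alpha}$. We also make no local claim over surfaces other than the disc.

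Section~\ref{sec:not} fixes notation. Section~\ref{sec:discs} describes the foliation, and Section~\ref{sec:lin} treats the Jacobi fields. Section~\ref{sec:high} contains the higher order estimates. Theorem~\ref{thmB} is proved in Section~\ref{sec:exist}, Theorem~\ref{thmA} in Section~\ref{sec:main}, and Theorem~\ref{thmC} in Appendix~\ref{app}.

\section{Notations and Norms}\label{sec:not}

In Sections~\ref{sec:not}--\ref{sec:exist}, $X$ is compact and carries a fixed finite atlas, with $\omega=\ddb\rho=ig_{l\bar q}\,dz^l\wedge d\bar z^q$ in each chart. We write $\|\cdot\|_j$ for the $C^j$ norm and $\|\cdot\|_{k+\alpha}$ for the $C^{k,\alpha}$ norm. For a function of $(x,\tau)$ these are norms in all the variables, whereas
\[
 \spn{\phi}_s=\sup_\tau\|\phi(\cdot,\tau)\|_{s;X}
\]
is the spatial norm. For $0<a\le1\le b$, let $\PP(a,b,\delta)$ be the set of boundary data with $ag\le H_{\psi_\tau}\le bg$ and $|\Psi|\le\delta$. It is stable under multiplication by functions of $\tau$ with values in $[0,1]$. Taylor's formula along geodesics shows that its elements satisfy $|\nabla\psi_\tau|^2\le4b\delta$.

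We use the standard interpolation, product and composition inequalities for H\"older norms \cite[Appendix A]{Ho}, and the following classical facts (see \cite{Ho,Kr}). Here $s=k+\alpha$ with $k\ge2$ and $0<\alpha<1$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A partition of unity and convolution with a kernel having enough vanishing moments give smoothing operators $S_t$ on $X$, $0<t\le1$, with
\[
 \|S_t\psi-\psi\|_0\le Ct^s\|\psi\|_s,\quad \|S_t\psi\|_{k+1}\le Ct^{\alpha-1}\|\psi\|_s,\quad \|S_t\psi-\psi\|_2\le Ct^\alpha\|\psi\|_{2+\alpha}.
\]
Applied to slices, they are uniformly bounded on $C^{2,\alpha}(X\times\partial D)$.
\item\label{H2} If for each $t\le t_0$ there is $\phi_t$ with $\|\phi-\phi_t\|_0\le Nt^s$ and $\|\phi_t\|_{k+1}\le Nt^{\alpha-1}$, then $\|\phi\|_s\le C(t_0)N$.
\item\label{H3} (Bernstein's theorem.) On $X\times\{\im\tau\ge0\}$ we have $\|\phi\|_s\le C(\spn\phi_s+\sup_x\|\phi(x,\cdot)\|_s)$. The half-plane is reduced to the plane by a reflection of order $k+1$.
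\end{enumerate}

Let $\nu_{\tau_0}$ be harmonic measure on $\partial D$, and normalize the Green kernel $G\ge0$ by
\begin{equation}\label{eq:green}
 \phi(\tau_0)=\int_{\partial D}\phi\,d\nu_{\tau_0}-\int_DG(\tau_0,\cdot)\,\phi_{\tau\bar\tau}.
\end{equation}
For a Lipschitz function $\mu\ge0$ on $\overline D$, define the Carleson norm $\|\mu\|_*=\sup_{\tau_0}\int_DG(\tau_0,\cdot)\mu$. By \eqref{eq:green},
\begin{equation}\label{eq:carl}
 \phi_{\tau\bar\tau}\ge\mu_1-\mu_2\quad\Longrightarrow\quad\|\mu_1\|_*\le2\|\phi\|_0+\|\mu_2\|_* .
\end{equation}
The next lemma is Uchiyama's form of the Carleson embedding theorem (see \cite{Ni}).

\begin{lem}\label{lem:uch}
If $\Xi>0$ is smooth on $\overline D$ and $\log\Xi$ is subharmonic, then
\[
\int_DG(\tau_0,\cdot)\,\Xi\mu\le3\|\mu\|_*\int_{\partial D}\Xi\,d\nu_{\tau_0}.
\]
\end{lem}

\begin{proof}
Assume $\|\mu\|_*=1$ and put $\phi=-\int G\mu\in[-1,0]$. Then $(e^\phi\Xi)_{\tau\bar\tau}\ge e^\phi\Xi\mu\ge\Xi\mu/3$. Apply \eqref{eq:green} to $e^\phi\Xi$.
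\end{proof}

\section{Formalism via Families of Holomorphic Discs}\label{sec:discs}

\subsection{The Monge--Amp\`ere foliation}
We call $\Phi\in C^\infty(X\times\overline D)$ a \emph{regular solution} if it solves \eqref{eq:hcma} and $\omega_{\varphi_\tau}>0$ for all $\tau\in\overline D$. We use one existence result.

\begin{thm}[Donaldson {\cite[Theorem 1]{Do02}}]\label{thm:don}
The boundary values of regular solutions form an open subset of $C^\infty(X\times\partial D)$.
\end{thm}

Let $\Phi$ be a regular solution. In a chart put $u=\rho+\Phi$ and $h_{l\bar q}=u_{l\bar q}$. The equation reads
\begin{equation}\label{eq:schur}
 \Phi_{\tau\bar\tau}=h^{l\bar q}\,\Phi_{\tau\bar q}\,\Phi_{l\bar\tau},
\end{equation}
and the kernel of $\Omega+\ddb\Phi$ is spanned by
\[
 Y=\partial_\tau+Z,\qquad Z=Z^l\partial_l,\qquad Z^l=-h^{l\bar q}\Phi_{\tau\bar q}.
\]
This kernel is integrable \cite{BK}. Since $X$ is compact, the leaves are the graphs of holomorphic maps $f:\overline D\to X$, with $f'=Z$. The holonomy $\mathcal F_\tau:f(0)\mapsto f(\tau)$ is a diffeomorphism of $X$, and $\mathcal F_\tau^*\omega_{\varphi_\tau}=\omega_{\varphi_0}$ because $\Omega+\ddb\Phi$ is closed.

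Along a leaf, $Y$ and $\bar Y$ act as $\partial_\tau$ and $\partial_{\bar\tau}$. We write $L\phi=Y\bar Y\phi=\partial\bar\partial\phi(Y,\bar Y)$. Then $Lu=0$ and $\bar Yu_l=0$, that is,
\begin{equation}\label{eq:basic}
 L\Phi=-|Z|^2,\qquad \bar Y\Phi_l=-g_{l\bar q}\overline{Z^q}.
\end{equation}
Norms are taken with respect to $\omega$. The curvature of $f^*T^{1,0}X$ is $O(|Z|^2)$. Hence there is $C_0=C_0(X,\omega)$ such that
\begin{equation}\label{eq:logsub}
 \log|\zeta|^2-C_0\Phi\ \text{ is subharmonic for every holomorphic section $\zeta$ of }f^*T^{1,0}X.
\end{equation}
If $F$ is bounded and $\Omega$-psh, then $F-\Phi$ is subharmonic on every leaf. So a regular solution is the Perron envelope of its boundary values. For any bounded data, the definition of the envelope gives
\begin{equation}\label{eq:comp}
 \|\Phi_1-\Phi_2\|_0\le\|\Psi_1-\Psi_2\|_0,\qquad\text{and in particular}\qquad\|\Phi\|_0\le\|\Psi\|_0 .
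\end{equation}
For a function $\mu\ge0$ on $X\times\overline D$, $\|\mu\|_*$ denotes the supremum of its Carleson norms over all leaves.

\subsection{Velocity of the leaves}
Let $Q_r=\{|\tau|\le r,\ \im\tau\ge0\}$ and $I=[-1,1]$. A \emph{boundary chart} is a conformal embedding $Q_1\to\overline D$ which sends $I$ into $\partial D$. The formulas above hold in any conformal coordinate.

\begin{lem}\label{lem:vel}
Let $\Phi$ be a regular solution with $\Psi\in\PP(a,b,1)$. The constants below depend only on $X,\omega,a$ and, in \textup{(ii)} and \textup{(iii)}, on $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|Z|\le C\|\Psi\|_0^{1/2}(1-|\tau|)^{-1}$.
\item If $\|\Psi\|_{2;X\times I}\le K$ in a boundary chart, then $|Z|\le C(\im\tau)^{-1/2}$ on $X\times Q_{3/4}$.
\item If $\|\Psi\|_{2;X\times\partial D}\le K$, then every leaf has $C^{0,1/2}$ seminorm at most $C$, and $f(\overline D)$ has diameter at most $C\|\Psi\|_0^{1/4}$.
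\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $L\phi\ge c|Z|^2-C_1$ on a leaf over the disc $B(\tau_0,r)$. We apply \eqref{eq:logsub} to $Z$ and then integrate $L\phi$ against a cutoff. This gives
\begin{equation}\label{eq:mv}
 |Z|^2(\tau_0)\le Cr^{-2}\int_{B(\tau_0,r/2)}|Z|^2\le C\Big(C_1+r^{-2}\sup_{B(\tau_0,r)}|\phi|\Big).
\end{equation}
The choice $\phi=-\Phi$, $C_1=0$ proves (i).

For (ii), let $\widehat\Psi(x,\tau)=\Psi(x,\re\tau)$ and $\phi=\widehat\Psi-\Phi$. Then $|\phi|\le2$, $\phi=0$ on $X\times I$, and
\[
 L\phi=L(\rho+\widehat\Psi)\ge\tfrac a2|Z|^2-C .
\]
Also $\phi_{\tau\bar\tau}\le C$ for fixed $x$, by \eqref{eq:schur}. Let $\phi_0$ solve $(\phi_0)_{\tau\bar\tau}=-C$ on $Q_1$, with boundary values $0$ on $I$ and $2$ on the arc. The maximum principle on leaves gives $\phi\le\phi_0$, and on the sets $\{x\}\times Q_1$ it gives $-\phi\le\phi_0$. Thus $|\phi|\le C\im\tau$ on $X\times Q_{7/8}$. Now use \eqref{eq:mv} with $r=\frac18\im\tau_0$.

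In (iii), parts (i) and (ii) give $|f'|\le C(1-|\tau|)^{-1/2}$, which integrates to the H\"older bound. The geometric mean with (i) is $|f'|\le C\|\Psi\|_0^{1/4}(1-|\tau|)^{-3/4}$. Integrate this along radii.
\end{proof}

\section{Analysis of the Linearized Problem}\label{sec:lin}

In this section $\Phi$ is a regular solution with $\Psi\in\PP(a,b,\delta)$ and $\delta\le1$.

\subsection{Jacobi fields}
Let $p=\partial_X\Phi$ and $\ee^2=|Z|^2+|\nabla_Yp|^2$. By \eqref{eq:basic} and $\nabla_{\bar Y}Z=0$, we have $|\nabla_{\bar Y}p|=|Z|$ and $\nabla_Y\nabla_{\bar Y}p=0$. Commuting derivatives gives
\[
 L|p|^2\ge\ee^2-C|p|^2|Z|^2 .
\]
Thus $|p|^2-C\|p\|_0^2\,\Phi$ is subharmonic on leaves, and $\|p\|_0^2\le4b\delta+2C\delta\|p\|_0^2$. For small $\delta$ we conclude that
\begin{equation}\label{eq:grad}
 |p|^2\le8b\delta\le1,\qquad L|p|^2\ge\tfrac12\ee^2 .
\end{equation}

A \emph{Jacobi field} along a leaf $f$ is the $(1,0)$ part $\zeta$ of $v(\tau)=d\mathcal F_\tau(v_0)$, where $0\ne v_0\in T_{f(0)}X$. It is a nowhere vanishing holomorphic section of $f^*T^{1,0}X$, and it can take any nonzero value at a given point. Its \emph{momentum} is the $(1,0)$-form
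\[
 \eta_l=H_{\varphi_\tau}(v,\partial_l)=\nabla_l\nabla_q\Phi\,\zeta^q+h_{l\bar q}\overline{\zeta^q}.
\]
The functions $u_l$ are holomorphic on every leaf. Hence so are their variations
\begin{equation}\label{eq:etahat}
 \hat\eta_l=u_{lq}\zeta^q+h_{l\bar q}\overline{\zeta^q}=\eta_l+(\rho_{lq}+\Gamma^r_{lq}\Phi_r)\zeta^q .
\end{equation}
Apply $\bar Y$ to \eqref{eq:etahat}. By \eqref{eq:basic} and $\Gamma^r_{lq}g_{r\bar t}=\rho_{lq\bar t}$, the terms $\bar Y\rho_{lq}$ and $\Gamma^r_{lq}\bar Y\Phi_r$ cancel. We obtain the linearized equations
\begin{equation}\label{eq:jac}
 \nabla_{\bar Y}\zeta=0,\qquad \nabla_{\bar Y}\eta_l=-(\partial_{\bar t}\Gamma^r_{lq})\,\overline{Z^t}\,p_r\,\zeta^q .
\end{equation}
The coefficient is the curvature tensor of $g$. Put $\sigma=(\zeta,\eta)$ and $w=\eta(\zeta)$. Viewing $H=H_{\varphi_\tau}$ as an endomorphism, we have
\begin{equation}\label{eq:dict}
 |v|^2=2|\zeta|^2,\qquad |Hv|^2=2|\eta|^2,\qquad H(v,v)=2\re w,
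\end{equation}
and $w$ is the Hermitian product of $\zeta$ with the $(1,0)$ part of $Hv$.

On a flat manifold $\sigma$ is holomorphic, so psh functions of $\sigma$ are subharmonic. The next lemma corrects for curvature.

\begin{lem}\label{lem:corr}
Let $\mathcal C\subset\CC^n\times(\CC^n)^*$ be a closed $U(n)$-invariant cone. Let $\UU$ be $U(n)$-invariant, positively homogeneous of degree $m\ge2$, and smooth and strictly psh near $\mathcal C\setminus\{0\}$. There is $C_1$ such that, for all sufficiently small $\delta$, the function
\[
 \UU(\sigma)+C_1|p|^2|\sigma|^m
\]
is subharmonic on the leaf whenever $\sigma$ takes its values in $\mathcal C$ with respect to unitary frames.
\end{lem}

\begin{proof}
Write $\tau=\tau_1+i\tau_2$ and let $\nabla_1,\nabla_2$ be the covariant derivatives along the leaf. Since $\UU$ is invariant under parallel transport,
\[
 4L\,\UU(\sigma)=\sum_{j=1,2}\big(d^2\UU(\nabla_j\sigma,\nabla_j\sigma)+d\UU(\nabla_j\nabla_j\sigma)\big).
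\]
By \eqref{eq:jac}, its $Y$-derivative, and $\nabla_Y\bar Z=0$,
\[
 |\nabla_{\bar Y}\sigma|\le C\ee|\sigma|,\qquad
 |\nabla_Y\nabla_{\bar Y}\sigma|+|\nabla_{\bar Y}\nabla_Y\sigma|\le C(\ee^2|\sigma|+\ee|\nabla_Y\sigma|).
\]
So $L\,\UU(\sigma)$ differs from the Levi form of $\UU$ on $\nabla_Y\sigma$ by at most $C(\ee^2|\sigma|^m+\ee|\sigma|^{m-1}|\nabla_Y\sigma|)$. Therefore
\begin{equation}\label{eq:LU}
 L\,\UU(\sigma)\ge c|\sigma|^{m-2}|\nabla_Y\sigma|^2-C_2\ee^2|\sigma|^m .
\end{equation}
The same argument gives $L|\sigma|^m\ge-C\ee^2|\sigma|^m$. Using \eqref{eq:grad} and $|Y|p|^2|\le2|p|\ee$, we find for small $\delta$
\begin{align*}
 L(|p|^2|\sigma|^m)&\ge\tfrac12\ee^2|\sigma|^m-C|p|\ee|\sigma|^{m-1}(|\nabla_Y\sigma|+\ee|\sigma|)-C|p|^2\ee^2|\sigma|^m\\
 &\ge\tfrac14\ee^2|\sigma|^m-C_3|p|^2|\sigma|^{m-2}|\nabla_Y\sigma|^2 .
\end{align*}
Take $C_1=4C_2$, and then $\delta$ so small that $C_1C_3|p|^2\le c$.
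\end{proof}

\subsection{Convexity and the reverse H\"older inequality}
We say that $\Phi$ satisfies $\RH_m(A)$ if
\[
 \int_{\partial D}|\zeta|^m\,d\nu_{\tau_0}\le A^m|\zeta(\tau_0)|^m
\]
for every Jacobi field $\zeta$ and every $\tau_0\in D$. By H\"older's inequality this implies $\RH_j(A)$ for $j\le m$.

\begin{pro}\label{pro:RH}
Let $0<a'<a\le1\le b<b'$, and let $m\ge2$ satisfy $\kappa(a',b')<\sin(\pi/m)$, which is automatic for $m=2$. There are $\delta,A>0$, depending only on these numbers and $(X,\omega)$, such that every regular solution with $\Psi\in\PP(a,b,\delta)$ satisfies $\RH_m(A)$ and
\begin{equation}\label{eq:stand}
 |\Phi|\le1,\qquad a'g\le H_{\varphi_\tau}\le b'g\quad\text{for all }\tau\in\overline D.
\end{equation}
\end{pro}

The Hessian bound extends the estimates of Hu for $C^2$-small data \cite{Hu2} and for flat manifolds \cite{Hu3}. The proof of $\RH_m$ adapts the classical argument that a holomorphic function with values in a sector lies in a Hardy space \cite[Chapter III]{Ga}.

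\begin{proof}
Since $w$ is a holomorphic function of $\sigma$, the functions
\[
 \UU_1=a'|\zeta|^2-\re w+\theta|\sigma|^2,\qquad \UU_2=|\eta|^2/b'-\re w+\theta|\sigma|^2
\]
are strictly psh for $\theta>0$. On $\partial D$, \eqref{eq:dict} gives $\re w\ge a|\zeta|^2$, $\re w\ge|\eta|^2/b$ and $a|\zeta|\le|\eta|\le b|\zeta|$. So we can fix $\theta$ with $\UU_j(\sigma)\le-\theta|\sigma|^2$ on $\partial D$. Apply Lemma~\ref{lem:corr}, with $\mathcal C$ the whole space and $\delta$ so small that $C_1|p|^2\le\theta$. The maximum principle gives $\UU_j(\sigma)\le0$ on $\overline D$. Hence $\re w\ge a'|\zeta|^2$ and $|\eta|\le b'|\zeta|$, which is \eqref{eq:stand}.

Put $\kappa'=\kappa(a',b')$ and $t=2/(a'+b')$. By \eqref{eq:stand}, $|tHv-v|\le\kappa'|v|$. Thus $\sigma$ stays in the cone
\[
 \mathcal C=\big\{\,\big|tw-|\zeta|^2\big|\le\kappa'|\zeta|^2,\ |\eta|\le b'|\zeta|\,\big\}.
\]
On $\mathcal C\setminus\{0\}$, $|w|$ is comparable to $|\sigma|^2$ and $|\arg w|\le\arcsin\kappa'<\pi/m$. So the principal power satisfies $\re w^{m/2}\ge3c_0|\sigma|^m$ for some $c_0>0$. Apply Lemma~\ref{lem:corr} to $\UU=c_0|\sigma|^m-\re w^{m/2}$, with $C_1|p|^2\le c_0$. The resulting subharmonic function lies between $-C|\sigma|^m$ and $-c_0|\sigma|^m$. Its sub-mean value inequality gives $c_0\int|\sigma|^md\nu_{\tau_0}\le C|\sigma(\tau_0)|^m$, and $|\sigma|$ is comparable to $|\zeta|$.
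\end{proof}

If the data are also regular in $\tau$, every exponent is allowed.

\begin{pro}\label{pro:disc}
Let $\Phi$ be as in Proposition~\ref{pro:RH} with $m=2$, and let $\|\Psi\|_{2+\alpha;X\times\partial D}\le K$. Then $C^{-1}|\zeta(0)|\le|\zeta(\tau)|\le C|\zeta(0)|$ for all Jacobi fields and all $\tau\in\overline D$, where $C$ depends also on $\alpha$ and $K$. In particular $\RH_m(C^2)$ holds for every $m$.
\end{pro}

\begin{proof}
Normalize $\sup|\zeta|=1$. By Lemma~\ref{lem:vel}(iii) there is a uniform $r_0>0$ such that, for each $\tau_1\in\partial D$, the leaf maps $\overline D\cap B(\tau_1,r_0)$ into one chart. On this set, by \eqref{eq:etahat}, the functions
\[
 \phi_l(\tau)=\hat\eta_l(\tau)-u_{lq}(f(\tau_1),\tau_1)\,\zeta^q(\tau)-h_{l\bar q}(f(\tau_1),\tau_1)\,\overline{\zeta^q(\tau)}
\]
are harmonic and uniformly bounded. Since $\Psi\in C^{2,\alpha}$ and $f\in C^{0,1/2}$, we have $|\phi_l|\le C|\tau-\tau_1|^{\alpha/2}$ on $\partial D$. Comparison with $\re(1-\bar\tau_1\tau)^{\alpha/2}$ extends this bound to the interior. The gradient estimate for harmonic functions then gives $|d\phi_l|\le Cy^{\alpha/2-1}$ at $\tau=(1-y)\tau_1$, for $y\le r_0/2$.

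Now $\partial_{\bar\tau}\phi_l=-h_{l\bar q}(f(\tau_1),\tau_1)\overline{\partial_\tau\zeta^q}$, and $|Z|\le Cy^{-1/2}$. Hence $|\nabla_Y\zeta|\le C(1-|\tau|)^{\alpha/2-1}$ near $\partial D$, so $|\zeta|$ is uniformly H\"older continuous on $\partial D$. By \eqref{eq:logsub}, its maximum on $\partial D$ is at least $c>0$. Therefore $c'\le\int|\zeta|^2d\nu_0\le A^2|\zeta(0)|^2$.

This proves $|d\mathcal F_\tau|\le C$. The Jacobian of $\mathcal F_\tau$ is bounded below, by $\mathcal F_\tau^*\omega_{\varphi_\tau}=\omega_{\varphi_0}$ and \eqref{eq:stand}. So $(d\mathcal F_\tau)^{-1}$ is bounded too.
\end{proof}

\section{Higher Order Estimates}\label{sec:high}

In this section $\Phi$ is a regular solution satisfying \eqref{eq:stand}. Thus $\spn\Phi_2\le C$ and $h$ is comparable to $g$. Constants may depend on $X,\omega,a',b'$ and on the order of differentiation.

\subsection{Spatial derivatives}
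Let $\partial^\gamma$ denote derivatives in the real coordinates of a chart of $X$.

\begin{lem}\label{lem:master}
For every multi-index $\gamma$,
\begin{equation}\label{eq:master}
 L\partial^\gamma u=\sum_{\substack{\gamma_1+\gamma_2+\gamma_3=\gamma\\ \gamma_1\ne0,\ \gamma_2\ne0}}\frac{\gamma!}{\gamma_1!\gamma_2!\gamma_3!}\,(Y\partial^{\gamma_1}u_{\bar q})\,(\bar Y\partial^{\gamma_2}u_l)\,\partial^{\gamma_3}h^{l\bar q}.
\end{equation}
\end{lem}

\begin{proof}
Fix a point, and let $Y_0$ be the constant vector field equal to $Y$ there. In the frame $Y_0,\partial_1,\dots,\partial_n$ the equation reads $Y_0\bar Y_0u=h^{l\bar q}(Y_0u_{\bar q})(\bar Y_0u_l)$ on the whole chart. Apply $\partial^\gamma$, and use that $Y_0u_{\bar q}$ and $\bar Y_0u_l$ vanish at the chosen point.
\end{proof}

\begin{pro}\label{pro:space}
If $m\ge3$ and $\Phi$ satisfies $\RH_m(A)$, then $\spn\Phi_m\le C(A)\spn\Psi_m$.
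\end{pro}

\begin{proof}
We may assume $\Psi\not\equiv0$. Put $\epsilon=\spn\Psi_2\le C$ and $\Lambda=(\spn\Psi_m/\epsilon)^{1/(m-2)}\ge1$. By interpolation, $\spn\Psi_j\le C\epsilon\Lambda^{j-2}$ for $2\le j\le m$. Define
\[
 P_j=\Big(\sum_{r=1}^j|\nabla^r\Phi|^2\Big)^{1/2},\qquad E_j=\sum_{r=1}^j|\nabla_Y\nabla^r\Phi|+(1+P_j)|Z|,
\]
where $\nabla^r\Phi$ is the spatial covariant derivative. In view of \eqref{eq:comp}, it is enough to prove that for $2\le j\le m$
\begin{equation}\label{eq:ind}
 P_j\le C\epsilon\Lambda^{j-2},\qquad \|E_j^2\|_*\le C\epsilon\Lambda^{2(j-2)} .
\end{equation}

In a chart, $P_j^2$ is a positive definite quadratic form in the $\partial^\gamma\Phi$, $1\le|\gamma|\le j$, with coefficients depending smoothly on $z$. By \eqref{eq:basic}, $|Z|\le C\sum_{|\gamma|=1}|Y\partial^\gamma\Phi|$. Hence $E_j$ is comparable to $\sum_{1\le|\gamma|\le j}|Y\partial^\gamma\Phi|+P_j|Z|$. A fixed smooth function $c(z)$ satisfies $Yc=O(|Z|)$ and $Lc=O(|Z|^2)$. It follows that $|Y\partial^\gamma u|\le CE_{|\gamma|}$, that $L\partial^\gamma\Phi=L\partial^\gamma u+O(|Z|^2)$, and that
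\begin{equation}\label{eq:boch}
 LP_j^2\ge cE_j^2-CP_j^2|Z|^2-CP_j\sum_{1\le|\gamma|\le j}|L\partial^\gamma\Phi| .
\end{equation}

\smallskip\noindent\textit{Step 1. The case $j=2$.}
Put $\Theta^2=\sum_{|\gamma|=1}\sum_q|Y\partial^\gamma u_{\bar q}|^2\le CE_2^2$. By \eqref{eq:master},
\begin{equation}\label{eq:two}
 |L\partial^\gamma\Phi|\le C(\Theta^2+|Z|^2)\quad(|\gamma|\le2),\qquad L\Delta_g\Phi\ge c\,\Theta^2-C|Z|E_2 .
\end{equation}
Thus $LP_2^2\ge(c-CP_2)E_2^2$. If $\epsilon$ is below a fixed small number, then $P_2\le c/C$ everywhere, by \eqref{eq:grad} and Proposition~\ref{pro:RH} with pinching constants close to $1$. Then $P_2^2$ is subharmonic on leaves, as in \cite{Hu2}, and $P_2\le C\epsilon$. For larger $\epsilon$ this bound follows from \eqref{eq:stand}.

Next, \eqref{eq:boch}, \eqref{eq:two} and \eqref{eq:basic} give $L(P_2^2+C_1\Delta_g\Phi-C_2\Phi)\ge\frac c2E_2^2$, if we choose first $C_1$ and then $C_2$ large. By \eqref{eq:carl}, $\|E_2^2\|_*\le C\epsilon$.

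\smallskip\noindent\textit{Step 2. Terms of lower order.}
Let $3\le j\le m$ and assume \eqref{eq:ind} for all smaller indices. Put
\[
 \EE=\sum_{r=2}^{j-1}\Lambda^{2-r}E_r,\qquad\text{so that}\qquad\|\EE^2\|_*\le C\epsilon .
\]
We have $|Y\partial^\gamma u_{\bar q}|\le C\Lambda^{|\gamma|-1}\EE$ for $1\le|\gamma|\le j-2$, and $|\partial^\gamma h^{-1}|\le C\Lambda^{|\gamma|}$ for $|\gamma|\le j-3$. For $|\gamma|=j-2$,
\begin{equation}\label{eq:hinv}
 \partial^\gamma h^{-1}=-h^{-1}(\partial^\gamma h)h^{-1}+O(\Lambda^{j-2}).
\end{equation}
So for $|\gamma|\le j$, every term of \eqref{eq:master} is $O(\Lambda^{j-2}\EE^2)$, except those where $(|\gamma_1|,|\gamma_2|,|\gamma_3|)$ is one of
\begin{equation}\label{eq:top}
 (j-1,1,0),\qquad(1,j-1,0),\qquad(1,1,j-2).
\end{equation}
In particular $|L\partial^\gamma\Phi|\le C\Lambda^{j-2}\EE^2$ for $|\gamma|<j$, and
\begin{equation}\label{eq:Lj}
 |L\partial^\gamma\Phi|\le C\big(\EE E_j+\EE^2P_j+\Lambda^{j-2}\EE^2\big)\qquad\text{for }|\gamma|=j.
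\end{equation}

\smallskip\noindent\textit{Step 3. Cancellation along a Jacobi field.}
Let $v=\zeta+\bar\zeta$ be a Jacobi field, and consider $T=\nabla^j\Phi(v,\dots,v)$ on its leaf. We claim that
\begin{equation}\label{eq:cancel}
 |T_{\tau\bar\tau}|\le C\Lambda^{j-2}\EE^2|\zeta|^j .
\end{equation}
(A related change of variables, at a fixed point of a geodesic, is used in \cite{Hu1}.) In a chart, let $\partial_v=\zeta^l\partial_l+\overline{\zeta^l}\partial_{\bar l}$ and $\dot\zeta^l=\partial_\tau\zeta^l$. When $Y$, $\bar Y$ or $L$ is written in front of $\partial_v$, the coefficients of $\partial_v$ are regarded as constants. Varying $f'=Z$ gives $\dot\zeta^l=\partial_vZ^l$. Applying $\partial_v$ to $Yu_{\bar q}=0$, we get
\begin{equation}\label{eq:zdot}
 Y\partial_vu_{\bar q}=-h_{l\bar q}\dot\zeta^l,\qquad\text{and so}\qquad|\dot\zeta|\le CE_2|\zeta| .
\end{equation}
Let $T_0=\partial_v^ju$, as a function on the leaf. Since $\zeta$ is holomorphic,
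\[
 (T_0)_{\tau\bar\tau}=L\partial_v^ju+j\,\overline{\dot\zeta^q}\,Y\partial_v^{j-1}u_{\bar q}+j\,\dot\zeta^l\,\bar Y\partial_v^{j-1}u_l+j(j-1)\,\dot\zeta^l\overline{\dot\zeta^q}\,\partial_v^{j-2}h_{l\bar q}.
\]
By \eqref{eq:zdot} and \eqref{eq:hinv}, the three types \eqref{eq:top} contribute to $L\partial_v^ju$ the terms
\[
 -j\,\overline{\dot\zeta^q}\,Y\partial_v^{j-1}u_{\bar q},\qquad -j\,\dot\zeta^l\,\bar Y\partial_v^{j-1}u_l,\qquad -j(j-1)\,\dot\zeta^l\overline{\dot\zeta^q}\,\partial_v^{j-2}h_{l\bar q}+O(\Lambda^{j-2}E_2^2|\zeta|^j).
\]
Hence $T_0$ satisfies \eqref{eq:cancel}. Finally,
\[
 T-T_0=c_0(z,v)+\sum_{1\le|\gamma|<j}c_\gamma(z,v)\,\partial^\gamma\Phi,
\]
where the coefficients are homogeneous polynomials of degree $j$ in $v$, depending smoothly on $z$. Since $z$ and $\zeta$ are holomorphic on the leaf, \eqref{eq:zdot} gives $|\partial_\tau c_\gamma|\le CE_2|\zeta|^j$ and $|\partial_\tau\partial_{\bar\tau}c_\gamma|\le CE_2^2|\zeta|^j$. Together with Step 2, this proves \eqref{eq:cancel}.

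\smallskip\noindent\textit{Step 4. Closing the induction.}
Apply \eqref{eq:green} to $T$, and Lemma~\ref{lem:uch} to $\Xi=|\zeta|^je^{-jC_0\Phi/2}$, which is allowed by \eqref{eq:logsub}. With $\RH_j(A)$ we obtain
\[
 |T(\tau_0)|\le C\big(\spn\Psi_j+\Lambda^{j-2}\|\EE^2\|_*\big)\int_{\partial D}|\zeta|^jd\nu_{\tau_0}\le C\epsilon\Lambda^{j-2}|\zeta(\tau_0)|^j .
\]
The point and the vector $v(\tau_0)$ are arbitrary, and $T=\partial_v^j\Phi+O(P_{j-1}|v|^j)$. Polarization gives $P_j\le C\epsilon\Lambda^{j-2}$. Now \eqref{eq:boch} and \eqref{eq:Lj} yield
\[
 LP_j^2\ge\tfrac c2E_j^2-C\Lambda^{2(j-2)}\EE^2,
\]
and \eqref{eq:carl} gives the second inequality in \eqref{eq:ind}.
\end{proof}

\subsection{Mixed derivatives}
We work either in a boundary chart or in an interior chart. In the second case $Q_r$ means the full disc of radius $r$, and $I$ is empty. For $s=k+\alpha$ with $k\ge2$, put $N_s=\spn\Phi_s+\|\Psi\|_{s;X\times I}$.

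\begin{pro}\label{pro:joint}
We have $\|\Phi\|_{s;X\times Q_{1/4}}\le CN_s$, where $C$ depends also on an upper bound for $N_{2+\alpha}$.
\end{pro}

\begin{proof}
For $\im\tau_1\ge0$, put $Q_r(\tau_1)=\{|\tau-\tau_1|\le r,\ \im\tau\ge0\}$. After a translation this includes interior discs. Dilating a small such set to unit size preserves \eqref{eq:schur}, multiplies $Z$ by the radius, and does not increase $N_s$.

\smallskip\noindent\textit{Step 1. Small velocity.}
We claim that there is $\theta=\theta(s)\in(0,1)$ such that $|Z|\le\theta$ on $X\times Q_1(\tau_1)$ implies $\|\Phi\|_{s;X\times Q_{1/2}(\tau_1)}\le CN_s$.

Write $\|\cdot\|_{s;R}$ for the norm on $X\times Q_R(\tau_1)$, and let $\frac12\le r<R\le1$. The supremum $\theta_R$ of $|\bar\partial_X\Phi_\tau|$ on that set is at most $C\theta$ and at most $C\|\Phi\|_{s;R}$. The product and composition inequalities applied to \eqref{eq:schur} give
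\[
 \|\Phi_{\tau\bar\tau}\|_{s-2;R}\le C\theta_R\|\Phi\|_{s;R}+C\theta_R^2(1+\|\Phi\|_{s;R})\le C\theta\|\Phi\|_{s;R}.
\]
Let $\chi(\tau)$ be a standard cutoff, equal to $1$ on $Q_r(\tau_1)$ and supported in $|\tau-\tau_1|<R$. Apply the Schauder estimate for the Dirichlet problem on the half-plane to $\chi\Phi(x,\cdot)$ for each $x$, and then apply \ref{H3}. This gives
\[
 \|\Phi\|_{s;r}\le C\theta\|\Phi\|_{s;R}+C(R-r)^{-s}\big(\|\Phi\|_{k;R}+N_s\big).
\]
Fix $\theta$ with $C\theta\le\frac14$, and interpolate $\|\Phi\|_{k;R}$ between $\|\Phi\|_{s;R}$ and $\|\Phi\|_0\le N_s$. We get
\[
 \|\Phi\|_{s;r}\le\tfrac12\|\Phi\|_{s;R}+C(R-r)^{-s^2/\alpha}N_s .
\]
All these norms are finite, so the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} proves the claim.

\smallskip\noindent\textit{Step 2. The velocity is bounded on $X\times Q_{1/2}$.}
In an interior chart this is Lemma~\ref{lem:vel}(i), applied to the restriction of $\Phi$. In a boundary chart, let $(\frac34-|\tau|)|Z|$ attain its maximum over $X\times Q_{3/4}$ at $(x_1,\tau_1)$. Put $d=\frac34-|\tau_1|$, $\mu=|Z|(x_1,\tau_1)$ and $\theta=\theta(2+\alpha)$. We may assume $d\mu\ge\theta$. Then $r=\theta/(2\mu)\le d/2$, and $|Z|\le2\mu$ on $X\times Q_r(\tau_1)$.

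Dilate $Q_r(\tau_1)$ to unit size. The new velocity is at most $\theta$, and equals $\theta/2$ at the marked point. By Step 1 with $s=2+\alpha$, its $C^{0,\alpha}$ norm is bounded in terms of $N_{2+\alpha}$. So there is a uniform $c\in(0,\frac12)$ with $|Z|(x_1,\tau_1+icr)\ge\mu/2$. Lemma~\ref{lem:vel}(ii) now gives $\mu/2\le C(cr)^{-1/2}\le C\mu^{1/2}$. Hence $\mu\le C$.

\smallskip
To finish, cover $Q_{1/4}$ by sets of a fixed small radius and apply Step 1 to each after dilation.
\end{proof}

\section{Existence and Regularity on Compact Manifolds}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose $\frac a2\le a'<a_1<a$ and $b<b_1<b'\le2b$. In the second case of \eqref{eq:pinch}, choose them with $\kappa(a',b')<\sin\frac\pi{k+1}$. Let $\delta_1$ be given by Proposition~\ref{pro:RH} for the constants $a'<a_1\le b_1<b'$, with $m=2$ in the first case and $m=k+1$ in the second. Set $\delta=\delta_1/2$.

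Fix $\epsilon_1>0$ such that the $2\epsilon_1$-neighborhood of $\PP(a,b,\delta)$ for the norm $\spn\cdot_2$ lies in $\PP(a_1,b_1,\delta_1)$. Let $\PP'$ be the set of smooth functions in the $\epsilon_1$-neighborhood. It is also stable under smooth cutoffs in $\tau$. Put $s=k+\alpha$.

\smallskip\noindent\textit{Step 1. Existence over the disc.}
Let $\Psi\in\PP(a_1,b_1,\delta_1)$ be smooth on $X\times\partial D$. Consider the set of $t\in[0,1]$ for which $t\Psi$ has a regular solution. It contains $0$ and is open by Theorem~\ref{thm:don}. By Propositions~\ref{pro:RH} and \ref{pro:disc}, these solutions satisfy \eqref{eq:stand} and $\RH_m$ for every $m$, uniformly in $t$. By Propositions~\ref{pro:space} and \ref{pro:joint}, they are bounded in $C^\infty(X\times\overline D)$. So the set is closed, and $\Psi$ has a regular solution.

\smallskip\noindent\textit{Step 2. The spatial H\"older estimate.}
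We use nonlinear interpolation (cf.\ \cite{Ta}). Let $\Psi\in\PP'$ be defined on $X\times\partial D$. By \ref{H1}, $S_t\Psi\in\PP(a_1,b_1,\delta_1)$ for $t\le t_0$, where $t_0$ depends on $\Psi$ only through a bound for $\spn\Psi_{2+\alpha}$. Let $\Phi^t$ be the corresponding regular solutions. They satisfy $\RH_{k+1}$ uniformly in $t$, by Proposition~\ref{pro:disc} in the first case and by Proposition~\ref{pro:RH} in the second. By \eqref{eq:comp} and Proposition~\ref{pro:space},
\[
 \|\Phi-\Phi^t\|_0\le Ct^s\spn\Psi_s,\qquad\spn{\Phi^t}_{k+1}\le Ct^{\alpha-1}\spn\Psi_s .
\]
The same argument applies with $k$ replaced by $2$. So \ref{H2} gives
\begin{equation}\label{eq:sphold}
 \spn\Phi_s\le C\spn\Psi_s,\qquad\spn\Phi_{2+\alpha}\le C\spn\Psi_{2+\alpha}.
\end{equation}
In the first case $C$ depends on a bound for $\|\Psi\|_{2+\alpha}$, and Proposition~\ref{pro:joint} gives the conclusion of the theorem for $\Psi\in\PP'$. In the second case $C$ depends on $\Psi$ only through a bound for the spatial norm $\spn\Psi_{2+\alpha}$.

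\smallskip\noindent\textit{Step 3. General surfaces.}
Assume the second case, and let $\Psi\in\PP'$ be defined on $X\times\partial\Sigma$. By uniformization and reflection, the universal cover of $\Sigma$ is $\pi:D\cup\Gamma\to\Sigma$, where $\Gamma\subset\partial D$ is open and covers $\partial\Sigma$. The harmonic function $\tau\mapsto\nu_\tau(\partial D\setminus\Gamma)$ descends to $\Sigma$ and vanishes on $\partial\Sigma$. Hence $\Gamma$ has full measure.

Choose $\chi_j\in C_c^\infty(\Gamma,[0,1])$ equal to $1$ on open sets $\Gamma_j$ which increase to $\Gamma$. Let $\Phi_j$ be the regular solution with data $\chi_j(\tau)\Psi(x,\pi(\tau))$. These data lie in $\PP'$, and their spatial norms are bounded by those of $\Psi$. By \eqref{eq:sphold} and Proposition~\ref{pro:joint}, for each compact $Q\subset D\cup\Gamma$ we have $\|\Phi_j\|_{s;X\times Q}\le C_Q\|\Psi\|_s$ for all large $j$. A subsequence converges locally in $C^2$ to a solution $\Phi_\infty$. The limit satisfies the same bounds and \eqref{eq:stand}, and equals $\Psi\circ\pi$ on $X\times\Gamma$.

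Let $F$ be a bounded $\Omega$-psh function on $X\times D$ with upper limits at most $\Psi\circ\pi$ on $X\times\Gamma$. The maximum principle on the leaves of $\Phi_j$ gives
\[
 F\le\Phi_j+(\|F\|_0+1)\,\nu_\tau(\partial D\setminus\Gamma_j).
\]
Hence $F\le\Phi_\infty$. Thus $\Phi_\infty$ is the largest such function, and so it is invariant under deck transformations. It descends to the Perron envelope on $X\times\Sigma$, which therefore has the stated properties.

\smallskip\noindent\textit{Step 4. H\"older data.}
Let $\Psi\in C^{k,\alpha}\cap\PP(a,b,\delta)$. Mollification gives $\Psi_j\in\PP'$ converging to $\Psi$ in $C^2$, with $\|\Psi_j\|_s\le C\|\Psi\|_s$ and $\|\Psi_j\|_{2+\alpha}\le C\|\Psi\|_{2+\alpha}$. The envelopes converge uniformly by \eqref{eq:comp}, hence in $C^2$, and all the conclusions pass to the limit.
\end{proof}

\section{Proof of the Main Theorem and Applications}\label{sec:main}

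\subsection{Proof of Theorem~\ref{thmA}}
Since $\overline V$ is compact, it suffices to prove the theorem near each point of $\overline V$. Choose coordinates centered at that point and a potential $\rho=|z|^2/2+O(|z|^3)$. Let $\nabla_0^2$ be the Euclidean Hessian. Fix a small $r>0$ such that $B_{5r}\Subset W$ and, on $B_{5r}$,
\[
 |g-\mathrm{Id}|\le\tfrac18,\qquad|\nabla_0^2\rho-g|\le\tfrac a8 .
\]

\smallskip\noindent\textit{Step 1. Transplantation to a torus.}
Regard $B_{5r}$ as a subset of $\widetilde X=\CC^n/(\ZZ+i\ZZ)^n$. Let $\chi_1$ be a cutoff equal to $1$ on $B_4$ and supported in $B_5$. If $r$ is small, then
\[
 \widetilde\omega=\tfrac i2\textstyle\sum_l dz^l\wedge d\bar z^l+\ddb\big(\chi_1(z/r)(\rho-|z|^2/2)\big)
\]
is a K\"ahler form on $\widetilde X$, equal to $\omega$ on $B_{4r}$. Let $\widetilde\Psi=\chi\Psi$, where $0\le\chi\le1$ equals $1$ on $B_{3r}$ and is supported in $B_{4r}$.

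By \eqref{eq:hypA} and interpolation, $|\nabla\psi_\tau|\le C\sqrt\varepsilon$ on $B_{4r}$. Thus $\nabla^2(\chi\psi_\tau)=\chi\nabla^2\psi_\tau+O(\sqrt\varepsilon)$ and $\nabla_0^2\psi_\tau=\nabla^2\psi_\tau+O(\sqrt\varepsilon)$. For small $\varepsilon$ we get $\widetilde\Psi\in\PP(a/2,b,\varepsilon)$, where $b$ depends only on $K$ and the fixed geometry.

Theorem~\ref{thmB} now gives a solution $\widetilde\Phi$ on $\widetilde X\times\overline D$. It has all the properties claimed for $\Phi$, and the smallness required of $\varepsilon$ does not involve $k$ or $\alpha$. By Section~\ref{sec:exist}, $\widetilde\Phi$ is the uniform limit of regular solutions $\Phi_j$ whose data $\Psi_j$ converge to $\widetilde\Psi$ in $C^2$. Put $\epsilon_j=\|\Psi_j-\widetilde\Psi\|_0$. For small $\varepsilon$ and large $j$,
\begin{equation}\label{eq:cvx}
 \nabla_0^2(\rho+\Psi_j(\cdot,\tau))\ge\tfrac a2\,\mathrm{Id}\quad\text{on }B_{3r}\text{ for all }\tau\in\partial D .
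\end{equation}
It remains to prove that $\Phi=\widetilde\Phi$ on $B_r\times D$.

\smallskip\noindent\textit{Step 2. The upper bound.}
Fix $(z_0,\tau_0)\in B_r\times D$, and let $f$ be the leaf of $\Phi_j$ through it. By Lemma~\ref{lem:vel}(iii), $f(\overline D)$ has diameter at most $C\varepsilon^{1/4}$, so it lies in $B_{2r}$ for small $\varepsilon$. For any subsolution $F$ on $X\times D$, the function $F-\Phi_j$ is subharmonic on this leaf, with upper limits at most $\epsilon_j$ on the boundary. Hence $\Phi(z_0,\tau_0)\le\Phi_j(z_0,\tau_0)+\epsilon_j$.

\smallskip\noindent\textit{Step 3. A subsolution.}
Let $u=\rho+\Phi_j$. As in \cite[Section 6]{Y26}, define
\[
 \ell(z,\tau)=u(f(\tau),\tau)+2\re\big[u_l(f(\tau),\tau)\,(z^l-f^l(\tau))\big].
\]
This function is pluriharmonic, because on the leaf $u$ is harmonic and $u_l$ is holomorphic. For $\tau\in\partial D$ it is a tangent plane of $u(\cdot,\tau)$. So \eqref{eq:cvx} gives
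\[
 \ell-\rho-\epsilon_j\le\Psi-\tfrac a4|z-f(\tau)|^2\qquad\text{on }B_{3r}\times\partial D .
\]
Take $\varepsilon<ar^2/32$. Then $\ell-\rho-\epsilon_j\le-\varepsilon$ for $\frac52r\le|z|<3r$ and $\tau\in\partial D$. The same bound holds for $\tau\in D$, since $\ell$ is harmonic in $\tau$.

Since $M<\vartheta(W,U)$, there is a bounded $\omega$-psh function $\beta\le0$ with $\beta=0$ on $W$ and $\beta\le-M$ outside $U$. Then $\beta-\varepsilon\le\Psi$ on all of $X\times\partial D$. Put
\[
 F=\begin{cases}\max\{\ell-\rho-\epsilon_j,\,-\varepsilon\}&\text{on }B_{3r}\times D,\\ \beta-\varepsilon&\text{on }(X\setminus B_{5r/2})\times D .\end{cases}
\]
The two definitions agree on the overlap, so $F$ is a subsolution. Therefore
\[
 \Phi(z_0,\tau_0)\ge F(z_0,\tau_0)\ge\Phi_j(z_0,\tau_0)-\epsilon_j .
\]
Letting $j\to\infty$ in Steps 2 and 3 gives $\Phi=\widetilde\Phi$ on $B_r\times D$. \qed

\subsection{Applications}
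We first return to the setting of \cite{Y26}.

\begin{cor}\label{cor:ball}
Let $B_R\subset X$ be a coordinate ball on which $\omega=\ddb\rho$ with $\nabla_0^2\rho\ge\lambda\,\mathrm{Id}$. Let $|\Psi|\le M$ on $X\times\partial D$, and let $0<r<R$ satisfy $\lambda(R-r)^2>2M$. There is $\varepsilon>0$, independent of $\Psi$, $k$ and $\alpha$, such that $\|\Psi\|_{C^2(B_R\times\partial D)}\le\varepsilon$ implies the conclusions of Theorem~\ref{thmA} with $V=B_r$ and some $W\Subset B_R$.
\end{cor}

\begin{proof}
Choose $r'\in(r,R)$ and $t$ with $M<t<\lambda(R-r')^2/2$. Let $\hat\rho$ be the supremum of the tangent planes of $\rho$ at points of $B_{r'}$. Then $\hat\rho-\rho$ is $\omega$-psh, vanishes on $B_{r'}$, and is at most $-\lambda(|z|-r')^2/2$ elsewhere in $B_R$. So $\max\{\hat\rho-\rho,-t\}$ extends by $-t$ to $X$, and $\vartheta(B_{r'},B_R)>M$. Apply Theorem~\ref{thmA} with $W=B_{r'}$, $U=B_R$, $a=\frac12$ and $K=1$.
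\end{proof}

The proofs use $\omega$ on the ball only through bounds for $g$, $g^{-1}$ and finitely many derivatives. So the constants are uniform over a family of charts with common bounds, and the corollary yields the improvement of \cite[Theorem A]{Y26} stated in the introduction.

Taking for $\Sigma$ an annulus, with $a=1-\kappa$ and $b=1+\kappa$, Theorem~\ref{thmB} gives the following.

\begin{cor}\label{cor:geod}
Let $X$ be compact, $k\ge2$ and $0\le\kappa<\sin\frac\pi{k+1}$. There is $\delta>0$ such that, for every $\alpha\in(0,1)$, any $\psi_0,\psi_1\in C^{k,\alpha}(X)$ with $|\nabla^2\psi_j|\le\kappa$ and $|\psi_j|\le\delta$ are joined by a nondegenerate geodesic of class $C^{k,\alpha}(X\times[0,1])$. Its norm is at most $C(\|\psi_0\|_{k+\alpha}+\|\psi_1\|_{k+\alpha})$, where $C$ depends on the endpoints only through an upper bound for their $C^{2,\alpha}$ norms.
\end{cor}

\appendix
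\section{Sharpness of the hypotheses}\label{app}

We prove Theorem~\ref{thmC}. For every $\epsilon>0$ there is a radial \emph{logarithmic cutoff} $0\le\chi\le1$, equal to $1$ near $0$, with $|z||d\chi|+|z|^2|\nabla_0^2\chi|\le\epsilon$. By dilation its support can be made arbitrarily small. For a fixed quadratic form $q$ we have $\nabla_0^2(\chi q)=\chi\nabla_0^2q+O(\epsilon)$.

\begin{proof}[Proof of \textup{(i)}]
Choose $R'>R$ with $\lambda R'^2<2M$. Let $0\le\chi_0\le1$ be a cutoff equal to $1$ near $0$ and supported in $|z|<\min\{R'-R,\frac12\}$. For small $\epsilon$, the function $\phi=\epsilon\chi_0\log(|z|^2+e^{-M/\epsilon})$ satisfies $\omega_\phi>0$, $-M\le\phi\le0$ and $\phi(0)=-M$. Let $\Psi(z,\tau)=\phi(z-R'\tau e_1)$, where $e_1=(1,0,\dots,0)$. The maximum principle on the disc $\tau\mapsto(R'\tau e_1,\tau)$ gives $\Phi(0,0)\le\lambda R'^2/2-M<0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
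We use the symmetry argument of \cite{LV}. Let $X=U=\CC$, $\rho=|z|^2/2$, $0\in V$ and $1<\kappa<1-a$. Put $\Psi=\frac\kappa2\chi(z)\re(\bar\tau^2z^2)$, where $\chi$ is a logarithmic cutoff. For small $\epsilon$ the slices are K\"ahler and $H_{\psi_\tau}\ge ag$. As the support of $\chi$ shrinks, $\|\Psi\|_2$ stays bounded and $\|\Psi\|_0\to0$.

For small $t>0$, the function $\rho+\Psi$ equals $(1-\kappa)t^2/2<0$ on the boundary of the disc $\tau\mapsto(it\tau,\tau)$. Hence $\Phi(0,0)<0$. Suppose that $\Phi$ were a $C^2$ solution with K\"ahler slices on $V\times\overline D$. Since $\Phi$ is even in $z$, we would have $\Phi_{\tau\bar z}(0,\tau)=0$. By \eqref{eq:schur}, $\Phi(0,\cdot)$ would be harmonic with boundary values $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We start from a quadratic saddle, as does Hu \cite{Hu1}, who found obstructions at resonant values of the Hessian. Choose $s_*\in(k,k+\alpha)$ such that $\mu=\pi/s_*$ satisfies $\sin\mu<\kappa$. Let $X=\CC/(\ZZ+i\ZZ)$, $\rho=|z|^2/2$ and $q_\pm=\mp\frac12\sin\mu\,\im z^2$. We write gradients as complex numbers. The gradient of $\rho+q_\pm$ is $z\mp i\sin\mu\,\bar z$, so on the ray $\arg z=\pm\mu/2$ we have
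\begin{equation}\label{eq:ray}
 \nabla(\rho+q_\pm)=\cos\mu\,\bar z,\qquad\rho+q_\pm=\tfrac12\cos\mu\,\re z^2 .
\end{equation}

Let $\chi$ be a logarithmic cutoff with small support, equal to $1$ for $|z|\le r_1$. Fix a nonzero $\chi_0\in C_c^\infty((1,2))$ with $\chi_0\ge0$. For $r_0<r_1/2$, let $\psi_\pm$ be the periodic extension of
\[
 \chi q_\pm-\epsilon r_0^2\,\chi_0(|z|/r_0).
\]
We fix $\epsilon$ and $\chi$ so that $|\nabla^2\psi_\pm|\le\kappa$ and $|\psi_\pm|\le\delta$ for all such $r_0$. Put
\[
 d(r)=\tfrac12\sum_\pm(\psi_\pm-q_\pm)(re^{\pm i\mu/2}),\qquad \mathcal I=\int_0^\infty d(r)\,r^{-s_*-1}dr .
\]
Then $d(r)=-\epsilon r_0^2\chi_0(r/r_0)$ for $r\le r_1$, and $|d(r)|\le Cr^2$ with $C$ independent of $r_0$. So $\mathcal I\le C-c\epsilon r_0^{2-s_*}$. Since $s_*>2$, we can fix $r_0$ with $\mathcal I<0$.

Lift the weak geodesic to $\CC\times S$, where $S=\{|\re\tau|\le\frac12\}$, with data $\psi_\pm$ on $\re\tau=\pm\frac12$. By \cite{Ch}, $u=\rho+\Phi$ is continuous and maximal psh, and $\Phi$ is bounded. For small $x>0$ put $\zeta=xe^{i\mu\tau}$ and $\phi_0=\frac12\cos\mu\,\re\zeta^2$, and define
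\[
 \phi_1(\tau)=u(\zeta,\tau)-\phi_0,\qquad\phi_2(\tau)=\sup_{z\in\CC}\{\cos\mu\,\re(\zeta z)-u(z,\tau)\}-\phi_0 .
\]
Both functions are continuous, and the choice $z=\zeta$ shows that $\phi_1+\phi_2\ge0$. The function $\phi_1$ is subharmonic. So is $\phi_2$, by the usual duality argument (cf.\ \cite{CS,BCKR}). Indeed, let $\phi_3$ be harmonic on a disc $D'$ with $\phi_0+\phi_2\le\phi_3$ on $\partial D'$. The pluriharmonic function $\cos\mu\,\re(\zeta z)-\phi_3$ is at most $u$ on $\CC\times\partial D'$ and for large $|z|$. By maximality it is at most $u$ on $\CC\times D'$, which means $\phi_0+\phi_2\le\phi_3$ on $D'$.

With $y=\im\tau$, both functions are $O(e^{2\mu|y|})$, and $2\mu<\pi$. By the Phragm\'en--Lindel\"of principle, their values at $0$ are at most their Poisson integrals. Harmonic measure at $0$ is $dy/(2\cosh\pi y)$ on each side of $S$. We substitute $r=|\zeta|=xe^{-\mu y}$ and use \eqref{eq:ray}. As $x\to0$,
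\[
 \phi_1(0)\le\frac2\mu\,x^{s_*}\int_{r_0}^\infty\frac{d(r)\,r^{-s_*-1}}{1+(x/r)^{2s_*}}\,dr=\Big(\frac{2\mathcal I}\mu+o(1)\Big)x^{s_*}.
\]
On $\partial S$ the function $u(\cdot,\tau)$ is convex, because $\kappa<1$. If $\tau\in\partial S$ and $|\zeta|\le r_0$, then by \eqref{eq:ray} the supremum defining $\phi_2$ is attained at $z=\zeta$, and $\phi_2=0$. Elsewhere on $\partial S$ we have $\phi_2\le C|\zeta|^2$. The same substitution gives $\phi_2(0)\le Cx^{s_*}$. Therefore, for all small $x>0$,
\[
 -Cx^{s_*}\le u(x,0)-\tfrac12\cos\mu\;x^2\le-cx^{s_*}.
\]
If $u(\cdot,0)$ were of class $C^{k,\alpha}$, the Taylor polynomial of degree $k$ of the middle expression would vanish, since $s_*>k$. The expression would then be $O(x^{k+\alpha})$, which contradicts $s_*<k+\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} E.~Bedford and M.~Kalka, \emph{Foliations and complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{30} (1977), 543--571.

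\bibitem{BCKR} B.~Berndtsson, D.~Cordero-Erausquin, B.~Klartag, and Y.~A.~Rubinstein, \emph{Complex interpolation of $\mathbb R$-norms, duality and foliations}, J. Eur. Math. Soc. \textbf{22} (2020), 477--505.

\bibitem{Ch} X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. \textbf{56} (2000), 189--234.

\bibitem{CFH} X.~Chen, M.~Feldman, and J.~Hu, \emph{Geodesic convexity of small neighborhood in the space of K\"ahler potentials}, J. Funct. Anal. \textbf{279} (2020), 108603; arXiv:1805.02373.

\bibitem{CTW} J.~Chu, V.~Tosatti, and B.~Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE \textbf{3} (2017), Paper No.~15.

\bibitem{CS} R.~Coifman and S.~Semmes, \emph{Interpolation of Banach spaces, Perron processes, and Yang--Mills}, Amer. J. Math. \textbf{115} (1993), 243--278.

\bibitem{DL} T.~Darvas and L.~Lempert, \emph{Weak geodesics in the space of K\"ahler metrics}, Math. Res. Lett. \textbf{19} (2012), 1127--1135.

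\bibitem{Do99} S.~K.~Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser.~2 \textbf{196} (1999), 13--33.

\bibitem{Do02} S.~K.~Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. \textbf{1} (2002), 171--196.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Gi} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{Ho} L.~H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem{Hu1} J.~Hu, \emph{An obstacle for higher regularity of geodesics in the space of K\"ahler potentials}, arXiv:1808.03498.

\bibitem{Hu2} J.~Hu, \emph{A metric lower bound estimate for geodesics in the space of K\"ahler potentials}, arXiv:2208.13651.

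\bibitem{Hu3} J.~Hu, \emph{The preservation of convexity by geodesics in the space of K\"ahler potentials on complex affine manifolds}, arXiv:2211.12678.

\bibitem{Kr} S.~G.~Krantz, \emph{Lipschitz spaces, smoothness of functions, and approximation theory}, Exposition. Math. \textbf{1} (1983), 193--260.

\bibitem{Le} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{LV} L.~Lempert and L.~Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. \textbf{162} (2013), 1369--1381.

\bibitem{Ma} T.~Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds.~I}, Osaka J. Math. \textbf{24} (1987), 227--252.

\bibitem{Ni} N.~K.~Nikol'ski\u{\i}, \emph{Treatise on the shift operator}, Springer, 1986.

\bibitem{RW} J.~Ross and D.~Witt Nystr\"om, \emph{Harmonic discs of solutions to the complex homogeneous Monge--Amp\`ere equation}, Publ. Math. IH\'ES \textbf{122} (2015), 315--335.

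\bibitem{Se} S.~Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. \textbf{114} (1992), 495--550.

\bibitem{Ta} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem{XY} X.~Xiao and Q.~Yao, \emph{Spatial degeneracy along weak geodesics in the space of K\"ahler potentials}, arXiv:2611.00744.

\bibitem{Y25} Q.~Yao, \emph{Asymptotic behavior of homogeneous complex Monge--Amp\`ere equations on ALE K\"ahler manifolds}, arXiv:2509.13609.

\bibitem{Y26} Q.~Yao, \emph{On the local regularity of homogeneous complex Monge--Amp\`ere equations}, arXiv:2611.00736.

\end{thebibliography}

\end{document}
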